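\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\def\qq{\langle\bar qq\rangle}
\def\eps{\epsilon}
\def\half{\tfrac12}

\begin{document}
\title{\bf Meson-Baryon Couplings and the F/D Ratio in Light Cone QCD at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the $O(\alpha_s)$ corrections to the light cone sum rules for the couplings of pseudoscalar mesons to octet baryons, for the general baryon current and in the $SU(3)$ chiral limit. Closed expressions are obtained for the twist 2 term with an arbitrary wave function, for the asymptotic twist 3 term, and for the four-quark term in vacuum saturation. We also find a sizable twist 5 term, which chiral symmetry fixes through the mixed condensate. When the current parameter is $b=-3$, the tensor sum rule gives $F/D=3/5$ independently of all inputs, up to gluon effects that connect different quark lines. Including these effects we obtain $F/D=0.58\pm0.03\pm0.05$ for this current.
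\end{abstract}

\section{Introduction}

The couplings of pseudoscalar mesons to octet baryons govern the long range part of the baryon-baryon force. With $SU(3)$ symmetry they are determined by $g_{\pi NN}$ and the ratio $F/D$ \cite{swart}. QCD sum rules \cite{svz} give access to them through the correlator
\begin{equation}
\Pi=i\int d^4x\,e^{ipx}\langle{\cal M}(q)|{\cal T}J(x)\bar J(0)|0\rangle , \label{corr}
\end{equation}
where $J$ is a baryon current with one free parameter $b$.

Doi, Kim and Oka \cite{doi} expanded (\ref{corr}) at short distances and found $F/D=0.6$--$0.8$. The light cone expansion was applied to $g_{\pi NN}$ by Braun and Filyanov \cite{bf}. Aliev, \"Ozpineci and Savc{\i} \cite{aos} carried it out for the general current and obtained $F/D=0.6\pm0.1$ from the tensor structure. Flavor symmetry breaking was added in \cite{aoyz}. To our knowledge, all light cone sum rules for these couplings are of zeroth order in $\alpha_s$, whereas those for heavy meson couplings are known at next-to-leading order \cite{heavy}. The omission matters, because the two-point function of the same baryon currents receives the large correction $(71/12)\alpha_s/\pi$ \cite{ops,ogo}.

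In this work we go beyond \cite{aos,aoyz} in three respects. We calculate the $O(\alpha_s)$ corrections to the dominant terms of both Dirac structures. We add a twist 5 term that is of the same order in the Borel mass as the four-quark term kept there. Finally, we identify a current for which the leading terms predict $F/D$ without any input parameter.

We borrow several tools. The coordinate space treatment of multiquark correlators is that of \cite{gkp}, and the subtraction with open spinor indices is that of \cite{km}. The use of conformal symmetry to recover non-forward coefficients from local ones is described in \cite{conf}. One-loop calculations of a similar kind for meson currents can be found in \cite{bm}.

Section 2 contains the derivation of the sum rules and several checks. In Section 3 we evaluate $F/D$, compare it with other determinations and discuss the limits of the result.

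\section{Sum Rules for the Meson-Baryon Couplings and the F/D Ratio at Order $\alpha_s$}

We take massless quarks and $q^2=0$. The proton current is
\begin{equation}
J=2\epsilon_{abc}\left[(u_a^TCd_b)\gamma_5u_c+b\,(u_a^TC\gamma_5d_b)u_c\right],
\end{equation}
and the other currents follow by $SU(3)$ rotations. As in \cite{aos}, $\Pi_1$ and $\Pi_2$ denote the parts of the $\pi^0pp$ correlator in which the pion comes from a $u$ and from a $d$ quark. The superscripts $\gamma$ and $\sigma$ refer to the structures $i\gamma_5\slashed q$ and $\sigma_{\mu\nu}\gamma_5p^\mu q^\nu$. For a baryon $qqq'$ of mass $m$ and residue $\lambda_B$, the sum rules are
\begin{equation}
-m\lambda_B^2\,g\,e^{-m^2/M^2}=e_q\Pi_1^\gamma-e_{q'}\Pi_2^\gamma,\qquad
\lambda_B^2\,g\,e^{-m^2/M^2}=e_q\Pi_1^\sigma-e_{q'}\Pi_2^\sigma . \label{sr}
\end{equation}
Here $(e_u,e_d,e_s)=(1,-1,0)$ for $\pi^0$ and $(1,1,-2)/\sqrt3$ for $\eta$. For either structure
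\begin{equation}
F/D=\frac{\Pi_1}{\Pi_1+2\Pi_2}. \label{fd}
\end{equation}
We use the wave functions and the tree level normalization of \cite{aos}, with $f=92.4$ MeV and $\mu_\pi=-\qq/f^2$, and calculate the corrections relative to the tree terms.

\paragraph{Reduction to spin algebra.}
We work in Euclidean space with $d=4-2\eps$ and in Feynman gauge. Define
\begin{equation}
a=\frac{\alpha_s}{6\pi},\qquad L=\ln\frac{x^2\mu^2e^{2\gamma_E}}{4},\qquad N=1+\eps L,\qquad b_\pm=b\pm1,
\end{equation}
together with $n=x/|x|$, $\bar v=1-v$ and $\gamma_{\mu\nu}=\half[\gamma_\mu,\gamma_\nu]$. The constant $a$ includes the color factor $2/3$ of a quark pair in a baryon.

Choose $n$ along the fourth axis and use $\slashed n$ to identify left and right handed spinors. Each quark line $i$ then carries a Pauli spin $\vec\sigma_i$ and a chirality $\chi_i=\pm1$, specified at the point $x$. The component of the current with chirality $\chi$ is proportional to
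\begin{equation}
b_+J^++b_-J^-,\qquad J^\pm=[ud]_{\pm\chi}\,u_\chi ,
\end{equation}
where the bracket is a spin singlet. Put $\vec Q=|x|\vec q$ and $S_i=\vec\sigma_i\cdot\vec Q$. Apart from scalar factors, the lines act as follows:
\begin{itemize}
\item A propagating (hard) line is the unit matrix and preserves chirality.
\item A condensate line is the unit matrix and flips chirality.
\item A twist 2 meson line is $(S_3+i\chi_3\,qx)e^{iuqx}$ and preserves chirality.
\item The $\varphi_\sigma$ part of a twist 3 meson line is $S_3e^{iuqx}$ and flips chirality.
\end{itemize}
The meson line is always labeled 3. Both Dirac structures of interest reduce to $\vec\sigma\cdot\vec Q$, with $\vec\sigma$ the spin matrix of the current. Terms even in $\vec Q$ can therefore be dropped.

Let $i,j$ be the two $u$ quarks and $P$ the spin exchange operator. The two Wick contractions give the states $|\alpha\rangle=|[id]j\rangle$ and $|\beta\rangle=P_{ij}|\alpha\rangle$ with equal signs, and each is kept when the chiralities allow it. All matrix elements below follow from
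\begin{equation}
\langle\alpha|(1;S_i,S_j,S_d)|\alpha\rangle=(1;0,1,0),\qquad
\langle\beta|(1;S_i,S_j,S_d)|\alpha\rangle=(\half;\half,\half,-\half), \label{me}
\end{equation}
together with $P_{id}|\alpha\rangle=-|\alpha\rangle$ and $P_{ij}+P_{id}+P_{jd}=0$. The $S$'s are given in units of $\vec\sigma\cdot\vec Q$. At tree level one finds, in agreement with \cite{aos},
\begin{equation}
(\Pi_1,\Pi_2)\propto
\begin{cases}
(b_-^2+2b_+^2,\ \half b_+^2) & \text{for }\varphi_\pi,\\
(3b_-b_+,\ \half b_-^2) & \text{for }\varphi_\sigma,\\
(b_-^2+b_-b_+,\ b_-b_+) & \text{for }\qq\varphi_\pi .
\end{cases} \label{tree}
\end{equation}

\paragraph{One-loop graphs.}
We subtract the poles with open spinor indices \cite{km}, keeping antisymmetrized products of Dirac matrices intact, and then set $d=4$. Quark bilinears are taken in the $\overline{\rm MS}$ scheme. To reach the normalization of the currents used in \cite{ops,ogo} we multiply every correlator by $1-7a$. All corrections below are in units of $a$.

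For a pair of lines let $U=1+\frac14\gamma_{\mu\nu}\otimes\gamma_{\mu\nu}$. In four dimensions $U=2(1-P)$ for equal chiralities and $U=1$ for opposite ones. On both $J^+$ and $J^-$,
\begin{equation}
U_{12}+U_{13}+U_{23}=6. \label{six}
\end{equation}
Self-energies of soft legs, and exchanges between soft legs attached to the same current, are scaleless and vanish. Three types of graph remain.

{\it (i) Hard lines only.} These are given in Eqs.~(3) and (4) of \cite{gkp}. In our notation the self-energy is $-2N/\eps$, and the exchange between two hard lines is
\[
N\left[(1/\eps+\half)\{U,\slashed n\otimes\slashed n\}+5\,\slashed n\otimes\slashed n\right].
\]
After subtraction they become
\begin{equation}
\Sigma=-2L,\qquad E=(2L+1)U_{12}+5. \label{hard}
\end{equation}

{\it (ii) A soft leg and a hard line.} Let the leg at $x$ be $\psi e^{ikx}$, with $k^2=0$ and $\slashed k\psi=0$. Let the hard line $j$ leave the origin with momentum $p$. The loop denominators are $\ell^2$, $(k+\ell)^2$ and $(p-\ell)^2$. Giving the last two the Feynman parameters $\bar\beta t$ and $\beta$ produces the mass term $\beta\bar\beta p_t^2$, where $p_t=p+tk$. Integration over $\ell$ and $\beta$ gives
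\begin{align}
c_\eps\int\!\frac{d^dp}{(2\pi)^d}\,e^{i(p+k)x}\int_0^1\!\frac{dt}{(p_t^2)^\eps}
&\left[\frac{\delta_{\rho\sigma}}{4\eps}-\frac{p_{t\rho}p_{t\sigma}}{2p_t^2}
+\frac{1-\eps}{\eps}\,\frac{\bar t\,k_\rho p_{t\sigma}}{p_t^2}\right]\nonumber\\
&\times\gamma_\rho\gamma_\mu\psi\otimes\gamma_\sigma\gamma_\mu\frac{-i\slashed p}{p^2}\zeta . \label{vert}
\end{align}
Here $\zeta$ is the spinor at the origin and $c_\eps=(\mu^2e^{\gamma_E})^\eps\Gamma(1+\eps)\Gamma^2(1-\eps)/\Gamma(2-2\eps)$. One more Feynman parameter yields
\begin{align}
\int_0^1\frac{dt}{p^2(p_t^2)^\eps}&=\int_0^1\frac{dv}{(p_v^2)^{1+\eps}}\Big\{\delta(v)+\frac{\eps}{1-\eps}[v^{\eps-1}-1]_+\Big\},\nonumber\\
(1-\eps)\int_0^1\frac{dt\;\bar t\;2pk}{p^2(p_t^2)^{1+\eps}}&=-\int_0^1\frac{dv}{(p_v^2)^{1+\eps}}[v^{\eps-1}-1]_+ ,
\end{align}
where the plus sign subtracts the test function at $v=0$.

Now write $\slashed p=\slashed p_v-v\slashed k$. In units of the free propagator, the Fourier integral acts as
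\[
\frac{-ic_\eps\slashed p_v}{(p_v^2)^{1+\eps}}\to\frac{N}{1-\eps}e^{i\bar vkx},\qquad
\frac{-i\slashed k}{p_v^2}\to-\frac i2Ke^{i\bar vkx},\qquad
K=kx-i\chi_j|x|\,\vec\sigma_j\cdot\vec k .
\]
The graph thus has the form $\int_0^1dv\,e^{i\bar vkx}V(v)$. Under this integral
\begin{equation}
i(kx)h(v)=[h'(v)]_+\qquad\text{if }h(1)=0. \label{ibp}
\end{equation}
After subtraction, the first and third terms of (\ref{vert}) give
\begin{align}
V_1&=\big[(L+1)U-\half\big]\delta(v)+U\Big(\Big[\frac{\bar v}{v}\Big]_++\frac i2\bar vK\Big),\nonumber\\
V_3&=-2\Big[\frac{(L+1)\bar v+\ln v}{v}\Big]_+-i(\bar v+\ln v)K .
\end{align}

The second term is finite. For equal chiralities $\slashed p_t\gamma_\mu\otimes\slashed p_t\gamma_\mu=p_t^2U$. For opposite chiralities $\gamma_\mu\otimes\gamma_\mu$ is twice the exchange of the two spinors, so the integrand is
\[
i\,\frac{(p^2+t\slashed k\slashed p)\zeta\otimes\slashed p\psi}{p^2p_t^2}.
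\]
Its first part gives $-P$. Its second part equals $i\int dv\,\bar v\,\slashed k\slashed p_v\zeta\otimes\slashed p_v\psi/p_v^4$. We use $p_\rho p_\sigma/p^4\to(\delta_{\rho\sigma}-2n_\rho n_\sigma)/(8\pi^2x^2)$ and $\gamma_\rho\zeta\otimes\gamma_\rho\psi=2(\slashed n\zeta\otimes\slashed n\psi-\slashed n\psi\otimes\slashed n\zeta)$, which reduce it to $-i\bar v\,kx=1-\delta(v)$. Hence
\begin{equation}
V_2^{\rm eq}=-\half U\delta(v),\qquad V_2^{\rm op}=1-P-\delta(v).
\end{equation}

For a condensate leg $k=0$, and the sum of the three terms integrates to
\begin{equation}
V_0^{\rm eq}=(L+\half)U-\half,\qquad V_0^{\rm op}=L+\half-P. \label{V0}
\end{equation}
For a twist 2 leg $k=uq$. The odd part of $K(S_3+i\chi_3qx)$ is then $kx\,(S_3+\chi_j\chi_3S_j)$. For equal chiralities $UK$ vanishes by the Dirac equation. Using (\ref{ibp}) we obtain
\begin{align}
V^{\rm eq}={}&\delta(v)\big[(L+\half)U-\half\big]S_3+\Big[\frac{\bar v}v\Big]_+\big[(U-2L-3)S_3-S_j\big]-2\Big[\frac{\ln v}v\Big]_+S_3,\nonumber\\
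V^{\rm op}={}&\delta(v)\big[LS_3-\half S_j\big]+\Big[\frac{\bar v}v\Big]_+\big[S_j-2(L+1)S_3\big]-2\Big[\frac{\ln v}v\Big]_+S_3\nonumber\\
&+\half(S_3+S_j)-PS_3 . \label{V}
\end{align}

{\it (iii) A soft leg at $x$ and a soft leg at the origin.} Let their momenta be $k$ and $l$, and put $\Omega=\gamma_\mu\psi\,\bar\psi\gamma_\mu$. Since $k^2=l^2=kl=0$, the three denominators combine into $(\ell^2)^3$. The Fourier transform of $(\ell^2)^{-3}$ is $\Gamma(-1-\eps)(x^2)^{1+\eps}/(128\pi^{d/2})$. Differentiating it gives, for two legs of the same line,
\begin{align}
B=-\int_{\alpha+\beta<1}\!\!d\alpha\,d\beta\,e^{i(\bar\alpha k+\beta l)x}\Big\{\frac N\eps\Big[\gamma_\rho\Omega\gamma_\rho&+i(\bar\alpha\slashed k+\beta\slashed l)\Omega\slashed x\nonumber\\
&-i\slashed x\Omega(\alpha\slashed k+\bar\beta\slashed l)\Big]+2\slashed n\Omega\slashed n\Big\}. \label{box}
\end{align}
The term with two explicit external momenta vanishes in the cases needed here. For a condensate line and for a twist 2 line, (\ref{box}) reduces to
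\begin{equation}
B_0=-8L+4,\qquad B_2=-4(L-1)S_3\int_{\alpha+\beta<1} d\alpha\,d\beta\,e^{i(\bar\alpha u+\beta\bar u)qx}. \label{B}
\end{equation}

For legs of different lines, color supplies a factor $-\half$. Take the meson leg at $x$ and the leg of a condensate line 2 at the origin, and put $\chi=\chi_2\chi_3$. We have $\gamma_\rho\gamma_\mu\otimes\gamma_\mu\gamma_\rho=8-4U-2\eps$ and $\slashed n\gamma_\mu\otimes\gamma_\mu\slashed n=1+\chi\vec\sigma_2\cdot\vec\sigma_3$. The kernel multiplying $e^{i\bar vkx}$ is therefore
\begin{align*}
W={}&\bar v\big[(4-2U)L+\chi\vec\sigma_2\cdot\vec\sigma_3\big]S_3\\
&+\frac{iL}2\,kx\big[2\bar v^2(S_3+\chi S_2)-v\bar v(1+\chi\vec\sigma_2\cdot\vec\sigma_3)(S_3-\chi S_2)\big].
\end{align*}
With (\ref{ibp}) and $P(S_2+S_3)=S_2+S_3$ this becomes
\begin{align}
W^{\rm eq}&=\bar v(2P-1)S_3+L\big[\delta(v)(S_2+S_3)+2PS_3-S_2-S_3\big],\nonumber\\
W^{\rm op}&=\bar v(1-2P)S_3+L\big[\delta(v)(S_3-S_2)+2\bar vS_2\big]. \label{W}
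\end{align}
The graphs $V$ and $W$ have mirror images, obtained by $x\leftrightarrow0$ and $u\leftrightarrow\bar u$.

\paragraph{Borel transformation.}
Consider a term $(x^2)^{-\lambda}\int dw\,\Phi(w)e^{iwqx}$. The representation $(x^2)^{-\lambda}=\int d\tau\,\tau^{\lambda-1}e^{-\tau x^2}/\Gamma(\lambda)$ makes its Fourier transform an exponential of $\bar wp^2+w(p+q)^2$. The double Borel transformation with $M_1^2=M_2^2=2M^2$ then sets $w=\half$ and $4\tau=M^2$. The result is proportional to $\Phi(\half)4^{-\lambda}(M^2)^\nu/\Gamma(\lambda)$ with $\nu=\lambda$.

An extra factor $x_\mu$ gives $2i(p+q/2)_\mu$ and $\nu=\lambda-1$. In the basis $\slashed q$, $\slashed p+\slashed q/2$, terms containing $\slashed x\gamma_5$ therefore do not enter $\Pi^\gamma$.

We subtract the continuum outside the triangle $s_1+s_2<2s_0$, as in \cite{heavy}. This replaces $(M^2)^\nu$ by $\int_0^{s_0}ds\,s^{\nu-1}e^{-s/M^2}/\Gamma(\nu)$. Differentiation with respect to $\lambda$ gives the rule
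\begin{equation}
L\to\ln\frac{\mu^2}{s}+\frac{\Gamma'(\lambda)}{\Gamma(\lambda)}+\frac{\Gamma'(\nu)}{\Gamma(\nu)}+2\gamma_E . \label{Lrule}
\end{equation}
The constant is 3 for the twist 2 term ($\lambda=\nu=3$) and 1 for the four-quark term ($\lambda=2$, $\nu=1$).

A kernel $h(v)$ contributes $\int du\,dv\,\varphi_\pi(u)h(v)\delta(\half-\bar vu)$ to $\Phi(\half)$. Put $t=2u-1$, so that $v=t/(1+t)$, and let $\varphi_0=\varphi_\pi(\half)$. Then $\delta(v)\to\varphi_0$ and
\begin{align}
\Big[\frac{\bar v}v\Big]_+&\to R_1=\int_0^1dt\,\frac{\varphi_\pi-\varphi_0}{t(1+t)}+(1-\ln2)\varphi_0,&
1&\to R_3=\int_0^1\frac{dt\,\varphi_\pi}{1+t},\nonumber\\
\Big[\frac{\ln v}v\Big]_+&\to R_2=\int_0^1dt\,\frac{\varphi_\pi-\varphi_0}{t}\ln\frac t{1+t}-\frac{\pi^2}{12}\varphi_0,&
\bar v&\to R_4=\int_0^1\frac{dt\,\varphi_\pi}{(1+t)^2}. \label{R}
\end{align}
The double integral in $B_2$ gives the weight $1/(2\max(u,\bar u))$, and hence also $R_3$. For $\varphi_\pi=6u\bar u[1+a_2C_2^{3/2}(t)]$ one has
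\begin{gather}
\varphi_0=\tfrac32-\tfrac94a_2,\qquad R_1=\tfrac{15}8a_2,\qquad R_2=\tfrac34-\tfrac{141}{32}a_2-\tfrac{\pi^2}{12}\varphi_0,\nonumber\\
R_3=\tfrac34-\tfrac3{16}a_2,\qquad R_4=3\ln2-\tfrac32-\big(\tfrac{51}4-18\ln2\big)a_2 .
\end{gather}

\paragraph{Twist 2.}
Here the spin states at the two ends are the same and real. We may therefore replace $PS_3$ by $\half\{P,S_3\}=\half(S_3+S_j)$. Let $T$ be the matrix element of $S_3$. Let $X$ and $Y$ be those of $\sum_jS_j$, summed over the hard lines with $\chi_j=\chi_3$ and with $\chi_j=-\chi_3$ respectively. Equation (\ref{me}) gives, for $\Pi_1$ and $\Pi_2$,
\begin{equation}
(T,X,Y)_1=(b_-^2+2b_+^2,\ b_+^2,\ b_-^2),\qquad (T,X,Y)_2=(\half b_+^2,\ -2b_+^2,\ -b_-^2).
\end{equation}
By (\ref{six}), the matrix element of $U_{12}S_3$ is $4T+X$. The graphs (\ref{hard}) and the normalization factor thus give $(2L+1)(4T+X)-(4L+2)T$. By (\ref{V}), each end contributes
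\[
\varphi_0\big[2LT-(L+\half)X-\half Y\big]-R_1\big[4(L+1)T+2X-Y\big]-4R_2T .
\]
Adding $B_2$, we find that $T_i\varphi_0$ is replaced by
\begin{align}
\Phi_i=T_i\varphi_0+a\Big\{&T_i\big[(8L+2)\varphi_0-8(L+1)R_1-8R_2-4(L-1)R_3\big]\nonumber\\
&-4X_iR_1+Y_i(2R_1-\varphi_0)\Big\}. \label{Phi}
\end{align}
For the first two Gegenbauer terms this is
\begin{align}
\Phi_i={}&\tfrac32\Big\{T_i\big[1+a(6L+\tfrac23\pi^2)\big]-aY_i\Big\}\nonumber\\
&-\tfrac94a_2\Big\{T_i\big[1+\tfrac a3(43L-20+2\pi^2)\big]+\tfrac a3(10X_i-8Y_i)\Big\}. \label{Phi2}
\end{align}

\paragraph{Twist 3 and twist 5.}
The asymptotic twist 3 wave functions describe the operator $\bar qi\gamma_5q$ and its total derivatives \cite{bf}. The correction $c$ to the local coefficient of this operator is $E+2\Sigma+B_0+\sum V_0-7$.

In the $b_-b_+$ term the hard lines form a singlet of equal chirality. Then $U_{12}=4$ and $P_{13}+P_{23}=1$, and each end gives $\sum V_0=2L$. In the $b_-^2$ term the hard lines have opposite chiralities, and the soft line forms a singlet with a different one at each end. Each end then gives $(4L+\frac32)+(L+\frac32)$. Hence
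\begin{align}
c_{-+}&=(8L+9)-4L+(4-8L)+4L-7=6,\nonumber\\
c_{--}&=(2L+6)-4L+(4-8L)+(10L+6)-7=9. \label{c}
\end{align}

The total derivatives are fixed by conformal symmetry. It holds at this order because the $\beta$ function first enters at $O(\alpha_s^2)$; the remaining operators are understood to be defined as conformal primaries \cite{conf}. For a spinless primary $O$ of dimension $\Delta$, the chirality flipping three-point function has a single structure,
\begin{equation}
\langle J(x)\bar J(0)O(y)\rangle\propto\frac{(\slashed y-\slashed x)\slashed y}{|x|^{2\Delta_J-\Delta}\,|y-x|^{\Delta+1}|y|^{\Delta+1}} .
\end{equation}
A Feynman parameter turns the last two factors into
\[
\int_0^1du\,\frac{\phi_\Delta(u)}{[(y-ux)^2+u\bar ux^2]^{\Delta+1}},\qquad
\phi_\Delta(u)=\frac{\Gamma(\Delta+1)}{\Gamma^2(\frac{\Delta+1}2)}(u\bar u)^{(\Delta-1)/2}.
\]
The tensor part of the numerator is $-\gamma_{\mu\nu}x_\mu(y-ux)_\nu$. Compare this with the derivative of $\langle O(ux)O(y)\rangle=|y-ux|^{-2\Delta}$. The local term $O(0)$ in the expansion of $J\bar J$ is seen to be accompanied by
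\begin{equation}
-\frac1{2\Delta}\gamma_{\mu\nu}x_\mu\int_0^1du\,\phi_\Delta(u)\,(\partial_\nu O)(ux). \label{block}
\end{equation}
Higher powers of $u\bar ux^2$ correspond to $\partial^2O$ and vanish for $q^2=0$. For $\Delta=3$, Eq.~(\ref{block}) reproduces $\varphi_\sigma/6$ with $\varphi_\sigma=6u\bar u$.

The pseudoscalar density has $\Delta=3-2\alpha_s/\pi=3-12a$. Thus $3/\Delta=1+4a$ and $\phi_\Delta(\half)=\frac32[1+a(12\ln2-10)]$. The asymptotic value of $\varphi_\sigma(\half)$ is therefore corrected as
\begin{equation}
\tfrac32\to\tfrac32\big[1+a(c-6+12\ln2)\big]. \label{tw3}
\end{equation}

Equation (\ref{block}) applies equally to the primary $\bar qi\gamma_5g\sigma Gq$, which has $\Delta=5$. By chiral symmetry, its meson matrix element is $m_0^2$ times that of $\bar qi\gamma_5q$, and its local coefficient is that of the mixed condensate. The latter vanishes in the $b_-^2$ term and multiplies the $b_-b_+$ term by $1-m_0^2x^2/16$ (see the coefficient $C_5$ of \cite{ogo}). Since $\phi_5(\half)=15/8$, the $b_-b_+$ term receives the twist 5 correction
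\begin{equation}
\varphi_\sigma(\half)\to\varphi_\sigma(\half)-\frac{m_0^2x^2}{16}\cdot\frac35\cdot\frac{15}8 . \label{tw5}
\end{equation}
In this term the Borel transformation turns $x^2$ into $8/M^2$.

\paragraph{Four-quark term.}
We now correct the coefficient of the four-quark operators, and evaluate their matrix elements by vacuum saturation at the scale $\mu$. Saturation is imposed with open-index subtraction on both sides. Converting the two bilinear factors to $\overline{\rm MS}$ then amounts to using (\ref{B}).

Line 1 is hard and line 2 is the condensate. There are six configurations. Configurations a and b multiply $b_-^2$ and the others multiply $b_-b_+$. The current at $x$ is $J^+$ in e and f, and $J^-$ otherwise. Equation (\ref{me}) gives the following matrix elements.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|rrr|rrr}
 & meson line & equal chiralities at $x$ & $S_1$&$S_2$&$S_3$&$P_{12}S_3$&$P_{13}S_3$&$P_{23}S_3$\\ \hline
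a&$u$&1, 2&$\half$&$-\half$&$\half$&$-\half$&$0$&$\half$\\
b&$u$&2, 3&$\half$&$-\half$&$\half$&$-\half$&$1$&$-\half$\\
c&$u$&1, 3&$-\half$&$\frac32$&$\half$&$-1$&$-\half$&$\frac32$\\
d&$d$&1, 3&$\half$&$\frac32$&$-\half$&$-\half$&$\half$&$0$\\
e&$u$&all&$-\half$&$\frac32$&$\half$&$-1$&$\half$&$\half$\\
f&$d$&all&$\half$&$\frac32$&$-\half$&$-\half$&$-\half$&$1$
\end{tabular}
\end{center}
We add (\ref{V}) for the pair (1,3), (\ref{V0}) for the pair (1,2) and (\ref{W}) for the pair (2,3):
\begin{align*}
G_a&=\half(7L+1)\varphi_0-(L+\half)(R_1+R_4)-R_2+\half R_3,\\
G_b&=(L+\half)(\varphi_0-R_1-R_3)-R_2-\tfrac32R_4,\\
G_c&=\half(3L+4)\varphi_0+(1-L)R_1-R_2+(3L-\tfrac52)R_4,\\
G_d&=-\half(9L+1)\varphi_0-(1-L)R_1+R_2+(3L-\half)R_4,\\
G_e&=(5L+1)\varphi_0-(L+1)R_1-R_2-LR_3+\half R_4,\\
G_f&=(L+\half)\varphi_0+(L+1)R_1+R_2+LR_3+\tfrac52R_4 .
\end{align*}
The mirror graphs double the sums. The three terms in the last line of (\ref{tree}) therefore receive $2(G_a+G_b)$, $2(G_c+G_e)$ and $-2(G_d+G_f)$. Each also receives $-(10L+3)\varphi_0-4(L-1)R_3$ from $\Sigma$, $B_0$, $B_2$ and the normalization factor. In these three terms $\varphi_0$ is thus replaced by $\varphi_0+aC_k$, $k=0,1,2$, where
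\begin{align}
C_0&=C-(L+1)\varphi_0-2R_1-2LR_4,\nonumber\\
C_{1,2}&=C\pm\big[3(L+1)\varphi_0+6LR_4\big],\nonumber\\
C&=-4LR_1-4R_2-(6L-4)R_3-4R_4 . \label{C}
\end{align}
The logarithms differ among the three terms because vacuum saturation is not preserved by a change of scale.

\paragraph{Checks.}
For the vacuum correlator, (\ref{six}) and (\ref{hard}) give the factor $1+a(6L+14)$. In its spectral density $L\to\ln(\mu^2/s)+43/12$, which reproduces the constant $71/12$ and confirms the normalization $1-7a$. With no freedom left, (\ref{c}) predicts for the quark condensate
\begin{equation}
b_-^2(1+9a)+6b_-b_+(1+6a)=7b^2-2b-5+\frac{\alpha_s}\pi\Big(\frac{15}2b^2-3b-\frac92\Big). \label{cond}
\end{equation}
This is the known coefficient, as listed in Eq.~(20) of \cite{ogo} with $\beta=1/b$.

The logarithms in (\ref{Phi2}) have the coefficients $6$ and $6+25/3$. These are the values required by the anomalous dimensions of the currents and of $a_2$.

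The conformal argument can also be compared with the graphs. To first order in the meson momentum, the Dirac equation fixes the soft line between $y$ and $z$ to be
\[
1+\frac i2\,q(y+z)-\frac{i}{2(d-1)}\gamma_{\mu\nu}(y-z)_\mu q_\nu .
\]
For the tensor structure, the graphs (i), (ii), (iii) and the normalization factor then give
\begin{align*}
b_-b_+:&\quad(4L+9)+2(4L-2)-12(L-1)-7=10,\\
b_-^2:&\quad(6-2L)+2(7L+1)-12(L-1)-7=13.
\end{align*}
Both equal $c+4$, as the factor $3/\Delta$ demands.

\paragraph{The sum rules.}
Let $f_n=1-e^{-s_0/M^2}\sum_{k=0}^n(s_0/M^2)^k/k!$. Our results, to be inserted in (\ref{sr}), are the following.
\begin{itemize}
\item[a)] For the $i\gamma_5\slashed q$ structure, the twist 2 term is
\begin{equation}
\Pi_i^\gamma=-\frac f{16\pi^2}\int_0^{s_0}ds\,s^2e^{-s/M^2}\,\Phi_i\Big|_{L=3+\ln(\mu^2/s)}, \label{gamma}
\end{equation}
with $\Phi_i$ from (\ref{Phi}). The power corrections remain at tree level.
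\item[b)] For the tensor structure,
\begin{align}
\Pi_1^\sigma&=\frac{f\mu_\pi}{48\pi^2}\Big[6b_-b_+A_1+(4\pi f)^2\big(b_-^2H_0+b_-b_+H_1\big)\Big],\nonumber\\
\Pi_2^\sigma&=\frac{f\mu_\pi}{48\pi^2}\Big[b_-^2A_2+(4\pi f)^2b_-b_+H_2\Big], \label{sigma}
\end{align}
where
\begin{align}
A_1={}&M^4f_1\Big[\varphi_\sigma(\half)+\frac{\alpha_s}\pi\,3\ln2\Big]-\frac9{16}m_0^2M^2f_0,\nonumber\\
A_2={}&M^4f_1\Big[\varphi_\sigma(\half)-\frac{45}4\eta_3\Big(1+\frac\omega4\Big)+\frac{\alpha_s}\pi\Big(\frac34+3\ln2\Big)\Big],\nonumber\\
H_k={}&\int_0^{s_0}ds\,e^{-s/M^2}\Big[\varphi_0+\frac{\alpha_s}{6\pi}C_k\Big]_{L=1+\ln(\mu^2/s)}-\frac{m_0^2}4\varphi_0\,r_k-\delta^2r_k' , \label{AH}
\end{align}
with $r_k=(\frac12,\frac16,\frac76)$ and $r'_k=(\frac{65}{48},\frac{35}{48},\frac{35}{48})$.
\end{itemize}

The terms with $\eta_3$, $r_k$ and $r_k'$ are not new. They are the transforms of the tree level coordinate space expressions of \cite{aos}. We transformed those again because the Borel formulas in the arXiv version differ from them in a few terms. For twist 3 we used \cite{bf}
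\[
\varphi_{3\pi}=360\alpha_1\alpha_2\alpha_3^2\big[1+\tfrac\omega2(7\alpha_3-3)\big],\qquad
\varphi_\sigma(\half)=\tfrac32\big[1-\tfrac32\eta_3(5-\tfrac\omega2)\big],
\]
where $\eta_3=f_{3\pi}/(f_\pi\mu_\pi)$. For twist 4 we kept the lowest conformal spin. In the notation of \cite{aos}, this gives $(g_1+G_2)(\half)=25\delta^2/96$ and $I_{11}(1,\tilde\varphi_\parallel)=-5\delta^2/8$.

\paragraph{The current with $b=-3$.}
Consider any contribution to the tensor structure that has one chirality flip and in which no gluon, hard or soft, connects different quark lines (soft fields are taken in the Fock-Schwinger gauge). This class contains the leading twist 3 and four-quark terms. It also contains their corrections from two-particle wave functions of any twist and from the nonlocality of the quark condensate. {\it At $b=-3$, every sum of such contributions gives}
\begin{equation}
F/D=3/5 , \label{35}
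\end{equation}
{\it for all $M^2$, $s_0$, condensates and wave functions.}

To prove this, note that Lorentz invariance makes the two spectator lines unit matrices in spin. Lorentz invariance and parity make the odd part of the meson line a multiple of $S_3$ that does not depend on $\chi_3$. The spin algebra is thus the same as at tree level. If the flip is on the meson line, $(\Pi_1,\Pi_2)$ is proportional to the second vector in (\ref{tree}); otherwise it is proportional to the third. At $b=-3$ both vectors equal $(24,8)$. Hence $\Pi_1=3\Pi_2$, and (\ref{fd}) gives (\ref{35}).

The two vectors are parallel only if $b_-^2(2b_+-b_-)(3b_++b_-)=0$. The root $b=1$ makes the sum rule empty. The root $b=-\half$ makes (\ref{cond}), and with it the mass sum rule for $\lambda_B^2$, negative. So $b=-3$ is the only admissible current for which $F/D$ is independent of the inputs in this sense.

\section{Numerical Analysis}

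We determine $F/D$ from the tensor structure, which was found to be the reliable one in \cite{doi,aos,aoyz}, and we set $b=-3$. At $\mu=1$ GeV we take $a=0.025$, that is $\alpha_s\simeq0.47$, and
\begin{gather*}
m_0^2=0.8\pm0.2~{\rm GeV}^2,\qquad \delta^2=0.20\pm0.05~{\rm GeV}^2,\\
a_2=0.15\pm0.10,\qquad\eta_3=0.015\pm0.005,\qquad\omega=-2\pm1 .
\end{gather*}
These ranges are based on \cite{aos,inputs}. The quark condensate cancels in the ratio.

At $M^2=1~{\rm GeV}^2$ and $s_0=2.07~{\rm GeV}^2$ one has $f_0=0.874$ and $f_1=0.613$, and the weighted mean of $L$ in $H_k$ is $1.82$. Substitution in (\ref{AH}) gives the following values, in powers of GeV. The last column is cumulative.
\begin{center}
\begin{tabular}{l|rr|rrr|c}
 &$A_1$&$A_2$&$H_0$&$H_1$&$H_2$&$F/D$\\ \hline
terms present in \cite{aos}&0.795&0.743&0.629&0.831&0.599&0.62\\
twist 5&$-0.393$&0&0&0&0&0.53\\
$O(\alpha_s)$&0.191&0.260&$-0.251$&0.218&$-0.467$&0.58
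\end{tabular}
\end{center}
The twist 5 term lowers $F/D$ by 0.09 and the radiative corrections raise it by about 0.05. Neither is negligible compared with the error quoted in \cite{aos}.

The ratio remains very stable after all corrections are included. It equals 0.582, 0.578 and 0.575 at $M^2=0.8$, 1.0 and $1.5~{\rm GeV}^2$. At $M^2=1~{\rm GeV}^2$ and $s_0=2.57~{\rm GeV}^2$ it is again 0.578.

The uncertainties of $m_0^2$ and $a_2$ change $F/D$ by 0.018 and 0.015. Those of $\eta_3$, $\omega$ and $\delta^2$ together change it by 0.008, and a 20\% change of $\alpha_s$ by 0.009. Varying $\mu^2$ by a factor of two in (\ref{C}), which shifts the scale of vacuum saturation, changes it by 0.016. We obtain
\begin{equation}
F/D=0.58\pm0.03\pm0.05\qquad(b=-3). \label{final}
\end{equation}
The first error is the sum in quadrature of the variations above. The second is an estimate for the omitted twist 5 quark-gluon operators of dimension six and higher, which include the graphs where a soft gluon turns into a quark pair. We have not calculated these, and assign to them half the size of the term (\ref{tw5}). The central value corresponds to $g_{\pi\Sigma\Sigma}=0.73\,g_{\pi NN}$, $g_{\pi\Xi\Xi}=-0.27\,g_{\pi NN}$ and $g_{\eta NN}=0.27\,g_{\pi NN}$.

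In the $i\gamma_5\slashed q$ structure, the correction (\ref{gamma}) increases the asymptotic twist 2 term by about 60\%. Almost all of it is independent of flavor. By (\ref{Phi2}), this term alone gives, to first order in $a$,
\[
F/D=\frac{(1-a)b_-^2+2b_+^2}{(1+a)b_-^2+3b_+^2}.
\]
The ratio therefore moves by at most $2a\simeq5\%$ for any $b$.

The errors in (\ref{final}) do not cover violations of quark-hadron duality, and two observations show that the systematic uncertainty of the method is still significant. First, the result depends on the current: (\ref{sigma}) gives 0.51 at $b=-2$ and 0.70 at $b=\infty$, a spread similar to the error in \cite{aos}. Our reason for preferring $b=-3$ is (\ref{35}). Second, the absolute normalization is less well controlled than the ratio. Dividing (\ref{sigma}) by the chirality flipping mass sum rule, truncated at dimension five, gives $g_{\pi NN}\simeq8$ at $b=-3$, against the measured value of about 13.

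In conclusion, Eqs.~(\ref{gamma})--(\ref{AH}) extend the light cone sum rules for the meson-baryon couplings to order $\alpha_s$ in their dominant terms and supply the leading twist 5 term. Both (\ref{35}) and (\ref{final}) agree with $F/D\simeq0.58$ from hyperon decays \cite{cabibbo}. They also agree with the lattice value $0.612^{+0.014}_{-0.012}$ for the axial couplings in the chiral limit \cite{rqcd}, to which they are tied by the Goldberger-Treiman relation. The lattice value remains more precise than the sum rule.

\end{document}
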